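\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ph}{\widehat{\mathsf p}}
\newcommand{\po}{\mathsf p^{\circ}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Three Replicates Suffice:\\ Asymptotically Exact Inference for High-Dimensional Split-Plot Designs with Arbitrary Covariances}
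\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Linear hypotheses in high-dimensional split-plot and MANOVA designs are usually tested with a quadratic form in the group means. The known calibrations of this statistic need large groups, equal covariance matrices or conditions on eigenvalues, and many also need normality. We construct one test that needs none of these. It applies to every linear hypothesis, every dimension and every number of groups. Its level is asymptotically exact, and its $p$-value approaches that of an oracle who knows the error distributions, uniformly over all mean vectors. We assume uniform square integrability of standardized projections, three subjects per group (two in normal groups), and that a leverage number $\delta$ tends to zero. The last condition holds for large groups as well as for many small groups of comparable scale.

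Both conditions on the design are sharp. If $\delta$ does not tend to zero, no test can track the oracle. With two non-normal subjects per group, every valid test for a time effect has power at most $2\alpha+o(1)$ at some alternatives where the oracle has power tending to one. With three subjects, the null distribution cannot be estimated from the residuals alone. We recover it from the fitted contrasts, after projecting out a data-driven number of leading eigenvectors.

\section{Introduction}

In a split-plot design, $d$ measurements are taken on each subject in $a$ independent groups of sizes $n_1,\dots,n_a$. When $d$ is large or the groups are small, the covariance matrices cannot be estimated and inverted. Tests for group, time and interaction effects are then based on an unweighted quadratic form in the group means. The difficulty is to find its critical value, since its null distribution may be close to a normal law, a $\chi^2$ law, or anything in between.

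Sattler and Pauly \cite{SP}, extending \cite{PEB}, asked for one procedure that works for all dimensions, all numbers of groups and all heteroscedastic covariance structures. They proposed a three-moment approximation and proved that it is asymptotically exact for normal data when $\min_i n_i\to\infty$ and the leading eigenvalue is either negligible or dominant. Three cases remained open: intermediate spectra, non-normal data, and groups that stay small. The last case arises in the screening trials that motivate their interest in large $a$.

Other work covers parts of this problem. For a fixed number of large groups, non-normal data can be handled under eigenvalue conditions that force a normal limit \cite{BS,CQ,ZGZ}. Wang and Xu \cite{WX} removed the eigenvalue conditions for the comparison of two large samples. Their randomization test attains the oracle power under a fourth moment condition, even if covariances vary within the samples. Sattler \cite{Sat} admits bounded group sizes, but assumes normality and a common covariance matrix, and again obtains exactness for the two extreme spectra. Heteroscedastic layouts with many groups have been treated for particular hypotheses with normal limits \cite{AP,WA,JF}.

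For general hypotheses and small groups, the closest results concern regression with many covariates. Building on \cite{KSS}, Anatolyev and S{\o}lvsten \cite{AS} obtain asymptotically exact tests for scalar responses if the design keeps full rank after any three observations are deleted. For group designs this means $n_i\ge4$, and for smaller groups they use an upward biased variance estimator. Koles\'ar et al.\ \cite{KMWZ} treat clustered data with a normal limit. Their leave-three-out variance estimator is consistent, while their leave-two-out estimator is in general conservative.

In this paper we settle the three open cases together and determine how far one can go.
\begin{itemize}
\item With at least three subjects per group, a single test is asymptotically exact and agrees with the oracle test under all alternatives (Theorem~\ref{thm:main}). Two subjects are enough in normal groups. Nothing is assumed about $d$, $a$, the hypothesis or the covariances, except that a leverage number $\delta\le1/\min_i n_i$ tends to zero. No moments beyond the second are needed.
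\item The condition $\delta\to0$ is necessary for such agreement (Theorem~\ref{thm:delta}).
\item Three cannot be replaced by two. With two subjects per group, all valid tests can be almost powerless where the oracle is consistent (Theorem~\ref{thm:two}).
\end{itemize}
To our knowledge, the first statement is new in this generality even for $d=1$, and also for normal data.

Several of our tools are borrowed. Differences within groups are used in \cite{SP} to remove the means and in \cite{WX} for resampling. Estimating a spectrum from a Gram matrix with deleted diagonal goes back to \cite{KG}, and its use for critical values to \cite{Gre}. The null limit follows from Lindeberg's method as in \cite{Rot,WX}. The new ingredient is the estimator in Section~\ref{sec:est} for the part of the variance that the residuals do not identify.

Section~\ref{sec:model} states the model. Section~\ref{sec:stat} gives the limit theory and the estimators, and Section~\ref{sec:test} the test and the main theorem. The converse results are in Section~\ref{sec:sharp}, followed by a short outlook. All proofs are in the appendix.

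\section{Statistical Model and Hypotheses}\label{sec:model}

We observe independent vectors in $\R^d$,
\[
X_{ij}=\mu_i+\eps_{ij},\qquad \E\eps_{ij}=0,\quad \Cov(\eps_{ij})=\Sigma_i,\qquad j=1,\dots,n_i,\quad i=1,\dots,a,
\]
with $n_i\ge2$ and $N=\sum_i n_i$. The $\Sigma_i$ may be different and singular, and the errors need not be identically distributed. We fix a function $h$ with $h(t)\to0$ as $t\to\infty$ and use two conditions.
\begin{description}
\item[(T)] For all $i,j$, $u\in\R^d$ and $t>0$,
\[
\E\big[(u^\top\eps_{ij})^2\,\ind\{(u^\top\eps_{ij})^2>t\,u^\top\Sigma_iu\}\big]\le h(t)\,u^\top\Sigma_iu .
\]
\item[(R)] Every group has $n_i\ge3$, or has $n_i=2$ and normal errors.
\end{description}
Condition (T) holds if the standardized projections have bounded moments of some order larger than two. It involves no factor model and no independence of coordinates. Some tail condition is needed even for one univariate sample \cite{BSa}.

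With $\mu=(\mu_1^\top,\dots,\mu_a^\top)^\top$, the null hypothesis is
\[
H_0:\ T\mu=0,
\]
where $T$ is a known symmetric positive semidefinite matrix with $d\times d$ blocks $T_{ir}$. Every linear hypothesis has this form. Let $J_a$ be the $a\times a$ matrix of ones and $P_a=I_a-J_a/a$. Then $T=P_a\otimes J_d/d$, $T=J_a/a\otimes P_d$ and $T=P_a\otimes P_d$ describe the absence of a group, time and interaction effect, respectively, and $T=P_a\otimes I_d$ gives one-way MANOVA. We do not require a Kronecker structure. In limit statements, everything except $h$ may change along the sequence.

\section{The Test Statistic and its Asymptotics}\label{sec:stat}

Let $\bar X$ be the stacked vector of group means and $\widehat\Sigma_i$ the usual unbiased covariance estimators. We use
\[
U=\bar X^\top T\bar X-\sum_{i=1}^a\frac{\tr(T_{ii}\widehat\Sigma_i)}{n_i},\qquad \E U=\Delta:=\mu^\top T\mu .
\]
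Up to the factor $N$, this is the centred quadratic form of \cite{SP}. Let $U^0$ be the same statistic computed from the errors, so that $U=U^0$ under $H_0$. Explicitly,
\begin{equation}\label{eq:U}
U=\Delta+2\mu^\top T\bar\eps+U^0,\qquad
U^0=\sum_{i\ne r}\bar\eps_i^\top T_{ir}\bar\eps_r+\sum_i\sum_{j\ne k}\frac{\eps_{ij}^\top T_{ii}\eps_{ik}}{n_i(n_i-1)} .
\end{equation}
Put $V_i=\Sigma_i/n_i$, $V=\bigoplus_iV_i$ and $\theta_{ir}=\tr(V_iT_{ir}V_rT_{ri})$. We assume throughout that $\theta=\sum_{i,r}\theta_{ir}=\tr((TV)^2)$ is positive. The terms in \eqref{eq:U} belonging to different unordered pairs of subjects are uncorrelated, so
\begin{equation}\label{eq:sigma}
\sigma^2:=\Var(U^0)=2\theta+2\sum_i\frac{\theta_{ii}}{n_i-1}.
\end{equation}
All asymptotics will be expressed through the \emph{leverage number}
\[
\delta=\max_{i}\frac1{n_i}\sqrt{\frac{\theta_{ii}}{\theta}} .
\]
Since $\delta\le1/\min_in_i$, we have $\delta\to0$ in all frameworks of \cite{SP}. Now let $T=T_W\otimes T_S$ with $T_W$ of constant diagonal, and let $n_i\equiv n$. If the numbers $\tr((T_S\Sigma_i)^2)$ differ by at most a factor $C^2$, then $\delta\le C/(n\sqrt a)$, so $N\to\infty$ is enough. For $d=1$ and $T=cc^\top$, the condition $\delta\to0$ is Feller's condition for the contrast $c^\top\bar X$.

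Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $TV$, padded with zeros. Throughout, $Z_0,Z_1,\dots$ are independent standard normal variables, independent of the data.

\begin{theorem}\label{thm:limit}
If {\rm(T)} holds and $\delta\to0$, then
\[
\sup_x\Big|\PP(U^0\le x)-\PP\Big(\sum_s\lambda_s(Z_s^2-1)+\sqrt{\sigma^2-2\theta}\,Z_0\le x\Big)\Big|\to0 .
\]
\end{theorem}

The additional normal term is the price of estimating the centring, and it matters for small groups. For one-way MANOVA with equal covariances, $n_i\equiv3$ and $a\to\infty$, ignoring it turns a nominal level of $5\%$ into about $9\%$.

\subsection{Estimating the Spectrum and the Variance}\label{sec:est}

Let $m_i=\lfloor n_i/2\rfloor$. For an index $p=(i,k)$ with $k\le m_i$ we write $p\in i$ and define
\[
D_p=\frac{X_{i,2k-1}-X_{i,2k}}{\sqrt{2m_in_i}},\qquad
G_{pq}=D_p^\top T_{ir}D_q\,\ind\{p\ne q\}\quad(p\in i,\ q\in r).
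\]
The $D_p$ are independent and centred with covariance $V_i/m_i$. Hence $\E G_{pq}^2=\theta_{ir}/(m_im_r)$ for $p\ne q$, and
\[
\sigma^2-2\,\E\|G\|_F^2=\sum_i\gamma_i\theta_{ii},\qquad \gamma_i=\frac2{m_i}+\frac2{n_i-1}.
\]
Let $S=\{i:n_i\le3\}$ be the set of small groups. The part of this sum that belongs to the other groups has the unbiased estimator
\[
\hat v_1=\sum_{i\notin S}\gamma_i\frac{m_i}{m_i-1}\sum_{p,q\in i}G_{pq}^2 .
\]
What remains is $v_2=\sum_{i\in S}\gamma_i\theta_{ii}$. Let $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ be the positive eigenvalues of $G$, padded with zeros.

\begin{lemma}\label{lem:G}
If {\rm(T)} holds and $\delta\to0$, then for arbitrary $\mu$
\[
\max_s|\hat\lambda_s-\lambda_s|=o_P(\sigma),\qquad \lambda_{\min}(G)=o_P(\sigma),\qquad 2\|G\|_F^2+\hat v_1+v_2=\sigma^2+o_P(\sigma^2).
\]
\end{lemma}

The residuals do not determine $v_2$ (Proposition~\ref{prop:resid}), so we have to use the fitted contrasts as well. A small group has just one difference, and we identify $i\in S$ with the index $(i,1)$. Define
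\[
(M_r,c_r)=\begin{cases}(X_{r3},\,3)&\text{if }n_r=3,\\ (\bar X_r,\,1)&\text{otherwise,}\end{cases}
\qquad b_i=\sqrt{\gamma_i/c_i}\quad(i\in S).
\]
Thus $b_i=1$ if $n_i=3$ and $b_i=2$ if $n_i=2$. The vector $M_r$ has mean $\mu_r$ and covariance $c_rV_r$. Under (R), the family $(M_r)_r$ is independent of $(D_i)_{i\in S}$. For $i\in S$ put
\[
y_i=b_iD_i^\top\sum_{r}T_{ir}M_r,\qquad \tG_{iq}=b_i\sqrt{c_r}\,G_{iq}\quad(q\in r).
\]
The $y_i$ resemble jackknife differences of $U$. Under $H_0$, the statistic $\|y\|^2-\|\tG\|_F^2$ is unbiased for $v_2$.

It is not consistent, however, because large eigenvalues leave $\chi^2$ fluctuations in $\|y\|^2$. For example, take $d=1$, $T=J_a/a$, $n_i\equiv3$ and i.i.d.\ errors. After division by $\theta$, the statistic converges in law to $3(\chi_1^2-1)$, although $v_2/\theta\to0$.

These fluctuations lie in directions that can be read off from $G$, and we remove them. Order the eigenvalues of $G_S=(b_ib_rG_{ir})_{i,r\in S}$ decreasingly, and choose orthonormal eigenvectors as a measurable function of $G_S$. Let $Q_k$ project onto the orthogonal complement of the first $k$ of them, with $Q_k=0$ for $k\ge|S|$. Define
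\[
\hat s_1=\|G\|_F^2+\|y\|^2,\qquad \hat s_\infty=\max_{i\in S}y_i^2+\max_q\|\tG_{\cdot q}\|^2,\qquad \hat k=\Big\lfloor\sqrt{\hat s_1/\hat s_\infty}\Big\rfloor,
\]
where $\tG_{\cdot q}$ is the $q$th column, and $\hat k=\infty$ if $\hat s_\infty=0$. The \emph{deflated estimator} is
\[
\hat v_2=\big(\|Q_{\hat k}y\|^2-\|Q_{\hat k}\tG\|_F^2\big)_+ ,
\]
with $\hat v_2=0$ if $S$ is empty.

\begin{theorem}\label{thm:deflate}
If {\rm(T)} and {\rm(R)} hold, $\delta\to0$ and $\Delta=O(\sigma)$, then $\hat v_2=v_2+o_P(\sigma^2)$.
\end{theorem}

No eigengap is assumed, and the individual eigenvectors need not estimate anything. The projection also removes the bias that local alternatives cause in $\|y\|^2$.

\section{An Asymptotically Exact Approximation}\label{sec:test}

With $Z=(Z_p)_p$ standard normal and independent of $Z_0$, let
\[
U^*=Z^\top GZ+\sqrt{\hat v_1+\hat v_2}\;Z_0,\qquad \ph=\PP(U^*\ge U\mid X),\qquad \varphi=\ind\{\ph\le\alpha\}.
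\]
We compare this with the oracle, who knows the distribution of the errors and uses
\[
\po=\bar F(U),\qquad \bar F(x)=\PP(U^0\ge x),\qquad \varphi^\circ=\ind\{\po\le\alpha\}.
\]
Let $\mathcal M_t$ be the class of all models that satisfy (T), (R) and $\delta\le t$. In this class $a$, $d$, the $n_i$, $T$, $\mu$ and the error distributions all vary freely.

\begin{theorem}\label{thm:main}
As $t\to0$,
\begin{itemize}
\item[a)] $\displaystyle\sup_{\mathcal M_t,\ T\mu=0}\ \sup_{0\le\alpha\le1}\big|\PP(\ph\le\alpha)-\alpha\big|\to0$;
\item[b)] $\displaystyle\sup_{\mathcal M_t}\E\,|\ph-\po|\to0$;
\item[c)] $\displaystyle\sup_{\mathcal M_t}\PP(\varphi\ne\varphi^\circ)\to0$ for every $\alpha\in(0,1)$.
\end{itemize}
Moreover, both tests have power tending to one whenever $\Delta/\sigma\to\infty$.
\end{theorem}

In particular, the level error is bounded by a function of $\delta$ that depends only on $h$ and tends to zero with $\delta$.

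\begin{remark}\label{rem:main}
(a) The detection scale $\Delta\asymp\sigma$ cannot be improved. For normal errors with any known covariances, no level $\alpha$ test has power above $\alpha+o(1)$ uniformly over the alternatives with a given $\Delta=o(\sigma)$. This is a standard fact, cf.\ \cite{LLM}, and we recall the argument in the appendix.

(b) The procedure has no tuning constant. Given the data, $U^*$ is a weighted sum of centred $\chi_1^2$ variables plus a normal variable. Its law is determined by the bilinear forms above and two eigendecompositions of order at most $N/2$.

(c) The value $\ph$ depends on the order of the subjects within the groups, but $\po$ does not. By Jensen's inequality, part b) remains true if $\ph$ is averaged over any collection of reorderings chosen independently of the data. Parts a) and c) then follow as in the proof.
\end{remark}

\section{Sharpness of the Conditions}\label{sec:sharp}

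We start with the leverage condition. If $\delta\to0$, this remains true when one $\Sigma_i$ is multiplied by a constant. The following result is therefore a converse to Theorem~\ref{thm:main}~c).

\begin{theorem}\label{thm:delta}
Take any sequence of designs, hypotheses and error laws with {\rm(T)} and $\inf\delta>0$. For every sufficiently small $\alpha>0$ there are mean vectors and a second sequence of error laws with the following properties.
\begin{itemize}
\item[a)] The second sequence satisfies {\rm(T)} with $h(t/2)$. It differs from the first in one group only, whose covariance matrix is multiplied by a constant.
\item[b)] No sequence of tests agrees with the respective oracle test, with probability tending to one, under both sequences.
\end{itemize}
\end{theorem}

Next we show that normality cannot be dropped from (R) for groups of size two. The obstruction appears for the standard hypothesis of no time effect and affects all tests, whether or not they are based on $U$.

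\begin{theorem}\label{thm:two}
Let $n_i\equiv2$, $d=a^5+2$ and $T=J_a/a\otimes P_d$. Let $\mathcal K_a$ be the class of models in which $\delta\le a^{-1/2}$, the errors are i.i.d.\ within groups, and $\E(u^\top\eps_{ij})^4\le3(u^\top\Sigma_iu)^2$ for all $u$. If the possibly randomized tests $\psi_a$ satisfy
\[
\limsup_{a\to\infty}\ \sup_{\mathcal K_a,\ T\mu=0}\E\psi_a\le\alpha,
\qquad\text{then}\qquad
\limsup_{a\to\infty}\ \inf_{\mathcal K_a,\ \Delta\ge a^{1/4}\sigma}\E\psi_a\le2\alpha .
\]
\end{theorem}

The errors in the proof are uniformly distributed on spheres. If they are replaced by normal errors, or if a third subject is added to each group, our test is valid and has power tending to one at the same alternatives.

Finally, the step from four subjects to three needs more than a better trace estimator or residual bootstrap. If all $n_i\ge4$, the law of $U^*$ depends only on the residuals $X_{ij}-\bar X_i$, and the proof of Theorem~\ref{thm:main} shows that it estimates the null distribution consistently. For three subjects this is impossible.

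\begin{proposition}\label{prop:resid}
Let $d=1$, $n_i\equiv3$, $T=P_a$ and $\mu=0$. Consider all errors that are i.i.d.\ within groups with $|\eps_{ij}|\le1$ and $1/8\le\Sigma_i\le1/4$. As $a\to\infty$, no function of the residuals estimates the distribution function of $U$ consistently in the supremum norm, uniformly over this class.
\end{proposition}

\section{Conclusion \& Outlook}

The quadratic form test can be calibrated as well as by an oracle, for all linear hypotheses and covariance structures, provided that no subject has non-negligible leverage and each group has three subjects. Neither requirement can be dropped. Normality lowers the required number of subjects to two.

Some questions remain. Our bounds are uniform, but we give no rate, and we have not examined small sample accuracy by simulation. Theorem~\ref{thm:two} uses one particular hypothesis and a dimension that grows polynomially in $a$. It does not decide whether two non-normal subjects per group suffice in fixed dimension. It would also be useful to know whether deflation removes the conservativeness of leave-two-out methods in designs with covariates \cite{AS,KMWZ}.

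\appendix
\section{Appendix}

\subsection{Basics}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_*$ for the nuclear norm. Multiplying $T$ by a positive number does not change $\delta$, $\hat k$ or the $p$-values. Except in the last two proofs, we therefore assume $\theta=1$, so that $2\le\sigma^2\le4$.

Write $V_i=\Gamma_i\Gamma_i^\top$ with $\Gamma_i$ of full column rank. Then $\eps_{ij}=\sqrt{n_i}\,\Gamma_i\xi_{ij}$, where $\xi_{ij}$ is centred with identity covariance. Let $\Gamma=\bigoplus_i\Gamma_i$ and $A=\Gamma^\top T\Gamma\succeq0$. The positive eigenvalues of $A$ are the positive $\lambda_s$, its blocks satisfy $\|A_{ir}\|_F^2=\theta_{ir}$, and $\|A\|_F=1$. We regard $\xi_{ij}$ as a vector in the space on which $A$ acts, with zeros outside block $i$. The $i$th block row of a matrix $B$ is denoted by $B_{i\cdot}$.

Let $\Pi_i$ project onto block $i$. Then $\|A_{i\cdot}\|_F^2=\langle A^{1/2}\Pi_iA^{1/2},A\rangle$ and $\|A^{1/2}\Pi_iA^{1/2}\|_F=\|A_{ii}\|_F$. The Cauchy--Schwarz inequality gives
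\begin{equation}\label{eq:row}
\sum_r\theta_{ir}=\|A_{i\cdot}\|_F^2\le\|A_{ii}\|_F\le n_i\delta\le3m_i\delta .
\end{equation}
By the polar decomposition of $\Gamma^\top T^{1/2}$, there is a vector $\nu$ with
\begin{equation}\label{eq:nu}
\Gamma^\top T\mu=A^{1/2}\nu,\qquad \|A^{1/2}\nu\|^2\le\|\nu\|^2\le\Delta,\qquad \|\Pi_iA^{1/2}\nu\|^2\le\|A_{ii}\|\Delta\le n_i\delta\Delta .
\end{equation}
In particular $\Var(U)\le4+4\Delta$.

Call a family of nonnegative integrable variables \emph{tame} if there is a function $g(t)\to0$ such that all members satisfy $\E[Y\ind\{Y>t\,\E Y\}]\le g(t)\E Y$. Call a family of centred random vectors tame if the squares of all their linear functionals form a tame family. By (T), the $\xi_{ij}$ are tame, and so are centred normal vectors.

\begin{lemma}\label{lem:tame}
The following operations produce tame families. The new function $g$ depends only on the old one.
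\begin{itemize}
\item[a)] Finite sums of arbitrarily dependent tame variables, with nonnegative weights. In particular, $\|B\xi\|^2$ for a tame vector $\xi$ and any matrix $B$.
\item[b)] Linear images of vectors obtained by stacking independent tame vectors.
\item[c)] The variables $(\xi^\top B\xi')^2$ for independent tame vectors $\xi,\xi'$ and any matrix $B$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Tameness is equivalent to $\E(Y/\E Y-t)_+\to0$ uniformly as $t\to\infty$. This property is preserved under convex combinations of the variables $Y/\E Y$.

b) A standardized linear functional is a sum of independent centred variables $\zeta_j$ with tame squares and variances $s_j^2$, where $\sum s_j^2=1$. Truncate $\zeta_j$ at $\sqrt L s_j$ and recentre. This writes the sum as $R_1+R_2$ with $\E R_1^4\le3+4L$ and $\E R_2^2\le g(L)$. Hence $\E((R_1+R_2)^2-t)_+\le(3+4L)/t+2g(L)$. Take $L=\sqrt t$.

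c) Let $Y=(\xi^\top B\xi')^2$. The variable $Y'=\E[Y\mid\xi']$ is tame by a). The event $\{Y>t^2\E Y\}$ is contained in $\{Y>tY'\}\cup\{Y'>t\,\E Y\}$. Conditioning on $\xi'$ bounds the contribution of the first event by the tameness of $\xi$, and that of the second by the tameness of $Y'$.
\end{proof}

From now on, $g$ is one function, depending only on $h$, that serves for all families below. The next lemma includes the case of scalars.

\begin{lemma}\label{lem:lln}
Let $Y_e$ be finitely many positive semidefinite random matrices with tame traces. Put $\mathsf m_e=\E\tr Y_e$ and $s=\sum_e\mathsf m_e$. For all $L>0$,
\[
\E\max_e\tr Y_e\le L\max_e\mathsf m_e+g(L)s .
\]
Suppose that for each $e$, the sum of $\mathsf m_f$ over $f=e$ and all $f$ for which $Y_f$ is not independent of $Y_e$ is at most $\kappa$. Then
\[
\E\Big\|\sum_e(Y_e-\E Y_e)\Big\|_F\le\sqrt{L\kappa s}+2g(L)s .
\]
\end{lemma}

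\begin{proof}
Let $Y_e'=Y_e\ind\{\tr Y_e\le L\mathsf m_e\}$. The discarded parts have total expected trace at most $g(L)s$, which proves the first claim. For the second, $\E\langle Y_e'-\E Y_e',Y_f'-\E Y_f'\rangle$ vanishes for independent pairs. For the other pairs it is at most $\E[\tr Y_e'\tr Y_f']\le L\mathsf m_e\mathsf m_f$.
\end{proof}

If $s=O(1)$, the two bounds can be made to tend to zero when $\max_e\mathsf m_e\to0$ and $\kappa\to0$, respectively. We also use the lemma conditionally, with these relations holding in probability.

\begin{lemma}\label{lem:laws}
Consider a sequence of variables $\sum_sl_s(Z_s^2-1)+\sqrt v\,Z_0$, each with finitely many real weights $l_s$. Suppose that the variance tends to $\tau^2\in(0,\infty)$ and that the negative weights tend to zero uniformly. Suppose also that, for each $s$, the $s$th largest positive weight (zero if there is none) tends to $\beta_s$. Then the distribution functions converge uniformly to that of
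\begin{equation}\label{eq:lim}
\sum_s\beta_s(Z_s^2-1)+\Big(\tau^2-2\sum_s\beta_s^2\Big)^{1/2}Z_0 .
\end{equation}
This law has no atoms, and its support is an interval.
\end{lemma}

\begin{proof}
Let $K\to\infty$ so slowly that the terms with the $K$ largest positive weights converge in $L^2$ to the series in \eqref{eq:lim}. The remainder is independent of them. Its weights tend to zero uniformly and its variance tends to $\tau^2-2\sum\beta_s^2$, so Lyapunov's theorem applies to it. The limit has an independent summand that is a nondegenerate normal variable or a positive multiple of $Z_1^2-1$. Thus it has no atoms, and its support is a half-line or $\R$. Uniform convergence follows from P\'olya's theorem.
\end{proof}

\subsection{Proofs of Section~\ref{sec:stat}}

Throughout this subsection, (T) holds and $\delta\to0$.

\begin{lemma}\label{lem:inv}
Let $U^{\mathcal N}$ be the statistic $U$ for normal data with the same means and covariances. If $\Delta=O(1)$, then $\E f(U)-\E f(U^{\mathcal N})\to0$ for every bounded $f$ with three bounded continuous derivatives.
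\end{lemma}

\begin{proof}
Replace the errors by normal ones, one at a time. By \eqref{eq:U}, the statistic is affine in $\eps_{ij}$. Its linear part is $R=R'+R''$, where $R'$ is a bilinear form in $\eps_{ij}$ and the stack of all other errors, and $R''=2\eps_{ij}^\top(T\mu)_i/n_i$. At every stage of the replacement,
\[
\E R'^2\le\frac8{n_i}\sum_r\theta_{ir},\qquad \E R''^2=\frac4{n_i}\|\Pi_iA^{1/2}\nu\|^2 .
\]
By Lemma~\ref{lem:tame}, the variables $Y_{ij}=2R'^2+2R''^2\ge R^2$ are tame. By \eqref{eq:row} and \eqref{eq:nu}, their expectations are $O(\delta)$ and have a bounded sum.

Given the other errors, the first two moments of $R$ do not change when $\eps_{ij}$ is replaced. By Taylor's formula, the replacement therefore costs at most two terms of the form
\[
C_f\,\E\min(Y_{ij},Y_{ij}^{3/2})\le C_f\Big(\sqrt{L\,\E Y_{ij}}+g(L)\Big)\E Y_{ij}.
\]
Sum over $i,j$, pass to the limit, and let $L\to\infty$.
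\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Passing to a subsequence, assume $\sigma\to\tau$ and $\lambda_s\to\beta_s$ for all $s$. For normal errors, $\bar\eps$ is independent of the $\widehat\Sigma_i$. Hence $U^0$ is a weighted sum of independent variables $Z_s^2-1$. The weights are the $\lambda_s$ and, for each $i$, the eigenvalues of $-A_{ii}/(n_i-1)$, each repeated $n_i-1$ times. The latter are at most $2\delta$ in modulus. By Lemmas~\ref{lem:laws} and~\ref{lem:inv}, both laws in the theorem converge to the continuous law \eqref{eq:lim}.
\end{proof}

For $p=(i,k)$ let $\eta_p=(\xi_{i,2k-1}-\xi_{i,2k})/\sqrt{2m_i}$. These vectors are independent and tame, with covariance $\Pi_i/m_i$. Let $\Xi$ be the matrix with columns $\eta_p$. Then
\[
\E\,\Xi\Xi^\top=I,\qquad G=\off(\Xi^\top A\Xi),
\]
where $\off$ sets the diagonal to zero. Call a sequence of deterministic matrices $B$ \emph{spread} if $\|B\|_F=O(1)$ and $\max_i\|B_{i\cdot}\|_F^2/m_i\to0$.

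\begin{lemma}\label{lem:spread}
If $B$ is spread, then $\|B^\top\Xi\Xi^\top B-B^\top B\|_F$ and $\max_p\|B^\top\eta_p\|^2$ tend to zero in mean. If $B$ is also symmetric, then $\E\|\off(\Xi^\top B\Xi)\|\le4\|B\|+o(1)$.
\end{lemma}

\begin{proof}
The first two claims are Lemma~\ref{lem:lln} for the independent matrices $B^\top\eta_p\eta_p^\top B$.

For the third we use the usual decoupling argument \cite[Section 6.1]{Ver}. Let $\Lambda$ be diagonal with i.i.d.\ Bernoulli$(1/2)$ entries, and let $\Xi'$ be an independent copy of $\Xi$. For every square matrix $M$ we have $\off(M)=4\,\E_\Lambda[\Lambda M(I-\Lambda)]$. Given $\Lambda$, the matrix $\Lambda\Xi^\top B\Xi(I-\Lambda)$ has the same law as $\Lambda\Xi^\top B\Xi'(I-\Lambda)$. Therefore
\[
\E\|\off(\Xi^\top B\Xi)\|\le4\,\E\|\Xi^\top B\Xi'\| .
\]
Put $B'=B\Xi'$. The variables $\|B'_{i\cdot}\|_F^2/m_i$ are tame with means $\|B_{i\cdot}\|_F^2/m_i$, so their maximum tends to zero in probability. Also $\|B'\|_F=O_P(1)$. Apply Lemma~\ref{lem:lln} conditionally on $\Xi'$, and then apply the first claim to $\Xi'$. This yields
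\[
\|\Xi^\top B'\|^2\le\|B'\|^2+o_P(1)\le\|B\|^2+o_P(1).
\]
Since $\E\|\Xi^\top B'\|_F^2=\|B\|_F^2$ is bounded, we may take square roots and then expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Fix $K$ and write $A=B^2+A'$, where $B\succeq0$ and $B^2$ is the part of the spectral decomposition that belongs to $\lambda_1,\dots,\lambda_K$. Then $\|B\|\le1$ and $\|A'\|\le K^{-1/2}$. The matrix $A'$ is spread by \eqref{eq:row} and $A'^2\preceq A^2$. The matrix $B$ is spread because $\|B\|_F^2\le K$ and $\|B_{i\cdot}\|_F^2=\tr((B^2)_{ii})\le K\|A_{ii}\|$. Moreover,
\[
\|G-\Xi^\top B^2\Xi\|\le\max_p\|B\eta_p\|^2+\|\off(\Xi^\top A'\Xi)\| .
\]
Apply Lemma~\ref{lem:spread} for each fixed $K$, and then let $K\to\infty$ sufficiently slowly along the sequence. We obtain a decomposition $A=B^2+A'$ with
\begin{equation}\label{eq:decomp}
\|G-\Xi^\top B^2\Xi\|+\|B\Xi\Xi^\top B-A\|+\|\Xi^\top A'\|+\|A'\|=o_P(1).
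\end{equation}
The matrices $\Xi^\top B^2\Xi$ and $B\Xi\Xi^\top B$ are positive semidefinite and have the same nonzero eigenvalues. Also $\lambda_{\min}(G)\le0$, since $\tr G=0$. Weyl's inequality now gives the first two claims.

The $G_{pq}^2$ are tame, and two of them are independent unless they share an index. By \eqref{eq:row}, $\sum_q\E G_{pq}^2\le3\delta$ for every $p$. So Lemma~\ref{lem:lln} shows that
\begin{equation}\label{eq:conc}
\sum_{p,q}w_{pq}(G_{pq}^2-\E G_{pq}^2)=o_P(1)
\end{equation}
for all deterministic, uniformly bounded weights $w_{pq}\ge0$. The last claim follows, because $2\|G\|_F^2+\hat v_1+v_2$ has expectation $\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deflate}]
Let $\D$ be the $\sigma$-field generated by the $D_i$, $i\in S$. Let $W$ be the matrix whose columns are $b_i$ times the unit vectors with index $(i,1)$, $i\in S$. Then $\|W\|\le2$ and $G_S=W^\top GW$. The matrix $\Psi=W^\top\Xi^\top A$ and all $Q_k$ are $\D$-measurable.

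Write $M-\mu=\Gamma\sum_\ell\zeta_\ell$, where $M$ is the stack of the $M_r$. A group with $n_r\ge4$ contributes the $n_r$ summands $\xi_{rj}/\sqrt{n_r}$. A small group contributes one summand $\zeta_r$, equal to $\sqrt3\,\xi_{r3}$ or $(\xi_{r1}+\xi_{r2})/\sqrt2$. The $\zeta_\ell$ are tame, mutually independent and jointly independent of $\D$. This is the only use of (R). A summand from group $r$ has covariance at most $9\Pi_r/n_r$. By \eqref{eq:nu},
\[
y=y^0+y^\mu,\qquad y^0=\sum_\ell\Psi\zeta_\ell,\qquad y^\mu=W^\top\Xi^\top A^{1/2}\nu .
\]
The vector $y^\mu$ is $\D$-measurable with $\E\|y^\mu\|^2\le4\Delta=O(1)$. Put
\[
\Omega=\Cov(y^0\mid\D)=\Psi\Big(\sum_rc_r\Pi_r\Big)\Psi^\top,\qquad \kappa=\max_\ell\E\big[\|\Psi\zeta_\ell\|^2\mid\D\big].
\]
Then $\E\tr\Omega=\sum_{i\in S}\sum_rb_i^2c_r\theta_{ir}\le12$. The conditional expectations in $\kappa$ are tame, and their means are at most $36\delta$ by \eqref{eq:row}. Their sum is $\tr\Omega$. Hence $\kappa=o_P(1)$ by Lemma~\ref{lem:lln}.

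\medskip\noindent\emph{Step 1: a lower bound for $y$.} We show that for any deterministic sets $\mathcal I\subset S$,
\begin{equation}\label{eq:lower}
\sum_{i\in\mathcal I}y_i^2\ge\sum_{i\in\mathcal I}\gamma_i\theta_{ii}-o_P(1).
\end{equation}
Let $w_i=(\Psi\zeta_i)_i=b_i\eta_i^\top A\zeta_i$. The $w_i^2$ are independent and tame with means $\gamma_i\theta_{ii}=O(\delta)$. Thus $\sum_{\mathcal I}w_i^2=\sum_{\mathcal I}\gamma_i\theta_{ii}+o_P(1)$. Further, $y_i^2\ge w_i^2+2w_i(y_i-w_i)$ and
\[
\sum_{i\in\mathcal I}w_i(y_i-w_i)=\sum_{i\in\mathcal I}w_iy_i^\mu+\sum_{i\in\mathcal I}\sum_{\ell\ne i}w_i(\Psi\zeta_\ell)_i .
\]
Given $\D$, the terms on the right are centred. They are uncorrelated, except for the pairs indexed by $(i,\ell)$ and $(\ell,i)$. The conditional second moment is therefore at most $\kappa(\|y^\mu\|^2+2\tr\Omega)=o_P(1)$. This proves \eqref{eq:lower}.

\medskip\noindent\emph{Step 2: $\hat k$ diverges.} Clearly $\hat s_1=O_P(1)$. We have $\E\|G\|_F^2=1-\sum_i\theta_{ii}/m_i$, and $m_i\ge2$ outside $S$. So \eqref{eq:conc} and \eqref{eq:lower} give $\hat s_1\ge1/2-o_P(1)$.

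The variables $(y_i^0)^2$, $(y_i^\mu)^2$ and $\|\tG_{\cdot q}\|^2$ are tame. By \eqref{eq:row} and \eqref{eq:nu}, their means are $O(\delta)$ and have a bounded sum. Hence $\hat s_\infty=o_P(1)$, and $\hat k\to\infty$ in probability. Choose deterministic integers $k_0\to\infty$ with $\PP(\hat k\ge k_0)\to1$.

\medskip\noindent\emph{Step 3: $Q_{k_0}$ removes the large directions.} Let $Q=Q_{k_0}$. By construction, $QG_SQ\preceq k_0^{-1/2}\|G_S\|_FI$, and $\|G_S\|_F\le4\|G\|_F=O_P(1)$. With $B$ and $A'$ from \eqref{eq:decomp},
\[
\|QW^\top\Xi^\top B\|^2=\|QW^\top\Xi^\top B^2\Xi WQ\|\le k_0^{-1/2}\|G_S\|_F+4\|G-\Xi^\top B^2\Xi\|=o_P(1).
\]
Now use $A=B^2+A'$ and $A^{1/2}=B+A'^{1/2}$. We have $\|\Xi^\top A'\|=o_P(1)$ and $\E\|\Xi^\top A'^{1/2}\nu\|^2=\nu^\top A'\nu\to0$. It follows that
\begin{equation}\label{eq:defl}
\|Q_{k_0}\Psi\|=o_P(1),\qquad \|Q_{k_0}y^\mu\|=o_P(1).
\end{equation}

\medskip\noindent\emph{Step 4: the projected vector concentrates.} We show that
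\begin{equation}\label{eq:unif}
\sup_{k\ge k_0}\big|\|Q_ky\|^2-\tr(Q_k\Omega)\big|=o_P(1).
\end{equation}
The $Q_k$ are nested and $\|y^0\|=O_P(1)$. By \eqref{eq:defl}, we may therefore replace $y$ by $y^0$. For $k\ge k_0$,
\[
\|Q_ky^0\|^2=\sum_\ell\|Q_k\Psi\zeta_\ell\|^2+\sum_{\ell\ne\ell'}\langle Q_k\Psi\zeta_\ell,Q_k\Psi\zeta_{\ell'}\rangle .
\]
Given $\D$, the first sum has mean $\tr(Q_k\Omega)$, and Lemma~\ref{lem:lln} applies to it. The second sum is centred, with variance at most $2\|Q_k\Omega Q_k\|_F^2\le6\|Q_{k_0}\Psi\|^2\tr\Omega$. Hence
\[
\E\big[\,|\|Q_ky^0\|^2-\tr(Q_k\Omega)|\ \big|\ \D\big]\le\rho:=\sqrt{L\kappa\tr\Omega}+2g(L)\tr\Omega+\|Q_{k_0}\Psi\|\sqrt{6\tr\Omega}
\]
for all $k\ge k_0$. If $L\to\infty$ slowly enough, then $\rho=o_P(1)$.

Both $\|Q_ky^0\|^2$ and $\tr(Q_k\Omega)$ are nonincreasing in $k$ and vanish for $k\ge|S|$. Fix an integer $J$. Divide the indices from $k_0$ to $|S|$ into at most $J+1$ consecutive $\D$-measurable runs, on each of which $\tr(Q_k\Omega)$ varies by at most $\tr\Omega/J$. Compare every $k$ with the two ends of its run. This bounds the conditional expectation of the supremum by $2(J+1)\rho+\tr\Omega/J$. Since $J$ is arbitrary, \eqref{eq:unif} follows.

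\medskip\noindent\emph{Step 5: the projection acts alike on $\Omega$ and $\tG\tG^\top$.} Let $R=I-Q_{\hat k}$. We show that
\begin{equation}\label{eq:cancel}
\tr\big(R(\Omega-\tG\tG^\top)\big)=o_P(1).
\end{equation}
The projection $R$ depends on all the data, so we will use only its rank.

For $i\in S$ and $q\in r$ let $f_{iq}(z,z')=b_i\sqrt{c_r}\,z^\top Az'$. Let $(\eta_q')$ be an independent copy of $(\eta_q)$, and put $G'_{iq}=f_{iq}(\eta_i,\eta_q')$ for all $q$, including $q=i$. Then
\[
\tG_{iq}=f_{iq}(\eta_i,\eta_q)\ind\{q\ne i\},\qquad \Omega=\E[G'G'^\top\mid\D].
\]
Put $e_{iq}=\E(G'_{iq})^2$ and $\iota_q=\sum_{i\in S}e_{iq}$. Note that $e_{ii}=\gamma_i\theta_{ii}$ and $\sum_q\iota_q\le12$.

Fix $\epsilon>0$ and $L>0$. Let $x\ge0$ be the smallest number such that $\sum_{q:\iota_q>x}\iota_q\le\epsilon$. If $x>0$, the deterministic set $\mathcal I=\{q:\iota_q\ge x\}$ satisfies $\sum_{\mathcal I}\iota_q>\epsilon$ and $|\mathcal I|\le12/x$. By \eqref{eq:conc} and \eqref{eq:lower},
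\[
|\mathcal I|\,\hat s_\infty\ge\sum_{q\in\mathcal I}\|\tG_{\cdot q}\|^2+\sum_{i\in\mathcal I\cap S}y_i^2\ge\sum_{q\in\mathcal I}\iota_q-o_P(1).
\]
So in all cases $x\le24\hat s_\infty/\epsilon$ with probability tending to one. On this event, the definition of $\hat k$ and Step~2 give
\begin{equation}\label{eq:rank}
x\cdot\rank R\le\frac{24}{\epsilon}\sqrt{\hat s_1\hat s_\infty}=o_P(1).
\end{equation}

Now truncate the kernels: $\bar f_{iq}=f_{iq}\ind\{f_{iq}^2\le Le_{iq}\}\ind\{\iota_q\le x\}$. Define $\bar G$, $\bar G'$ and $\bar\Omega$ from $\bar f$ in the same way as $\tG$, $G'$ and $\Omega$ are defined from $f$. By tameness, $\E\|\tG-\bar G\|_F^2$ and $\E\|G'-\bar G'\|_F^2$ are at most $\epsilon+12g(L)$. We have $\|\tG\tG^\top-\bar G\bar G^\top\|_*\le2\|\tG\|_F\|\tG-\bar G\|_F$, and likewise for $G'$. The Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:nuc}
\E\|\tG\tG^\top-\bar G\bar G^\top\|_*+\E\|\Omega-\bar\Omega\|_*\le4\sqrt{12(\epsilon+12g(L))}.
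\end{equation}

The $(i,r)$ entry of $\bar G\bar G^\top-\bar\Omega$ is a sum over $q$. Given $(\eta_i,\eta_r)$, the terms with $q\notin\{i,r\}$ are independent and centred. Each has variance at most $L^2e_{iq}e_{rq}$. The remaining terms, at most two, come from $\bar\Omega$ alone. They are functions of $(\eta_i,\eta_r)$ bounded by $L\sqrt{e_{iq}e_{rq}}$. Only indices with $\iota_q\le x$ contribute. Thus
\[
\E\|\bar G\bar G^\top-\bar\Omega\|_F^2\le2L^2\sum_{q:\iota_q\le x}\ \sum_{i,r\in S}e_{iq}e_{rq}=2L^2\sum_{q:\iota_q\le x}\iota_q^2\le24L^2x .
\]
Together with \eqref{eq:rank}, this shows that
\[
|\tr(R(\bar\Omega-\bar G\bar G^\top))|\le\sqrt{\rank R}\,\|\bar\Omega-\bar G\bar G^\top\|_F=o_P(1).
\]
Since $\|R\|\le1$, the remaining part of \eqref{eq:cancel} is bounded by the nuclear norms in \eqref{eq:nuc}. Their expectation is arbitrarily small for small $\epsilon$ and large $L$. This proves \eqref{eq:cancel}.

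\medskip\noindent\emph{Step 6: conclusion.} The diagonal entries of $\Omega$ are independent and tame with means $O(\delta)$. By Lemma~\ref{lem:lln} and \eqref{eq:conc},
\[
\tr\Omega-\|\tG\|_F^2=\sum_{i\in S}e_{ii}+o_P(1)=v_2+o_P(1).
\]
Combining this with Step~2, \eqref{eq:unif} and \eqref{eq:cancel}, we obtain
\[
\|Q_{\hat k}y\|^2-\|Q_{\hat k}\tG\|_F^2=\tr\big((I-R)(\Omega-\tG\tG^\top)\big)+o_P(1)=v_2+o_P(1).
\]
As $v_2\ge0$, taking the positive part does no harm.
\end{proof}

\subsection{Proofs of Section~\ref{sec:test}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the claims along a suitable subsequence of an arbitrary sequence of models with $\delta\to0$. We may assume that $\sigma\to\tau$, that $\lambda_s\to\beta_s$ for all $s$, and that $\Delta$ is bounded or tends to infinity.

Let $\Delta$ be bounded, and let $\bar F_\infty$ be the tail function of \eqref{eq:lim}. Since $\tr G=0$, the conditional law of $U^*$ is of the form in Lemma~\ref{lem:laws}. Its weights are the eigenvalues of $G$, and its variance is $2\|G\|_F^2+\hat v_1+\hat v_2$. By Lemma~\ref{lem:G} and Theorem~\ref{thm:deflate}, the hypotheses of Lemma~\ref{lem:laws} hold in probability, and hence almost surely along further subsequences. Together with Theorem~\ref{thm:limit}, this gives
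\[
\sup_x|\PP(U^*\ge x\mid X)-\bar F_\infty(x)|=o_P(1),\qquad \sup_x|\bar F(x)-\bar F_\infty(x)|\to0 .
\]
So both $\ph$ and $\po$ equal $\bar F_\infty(U)+o_P(1)$, which proves b). Under $H_0$, the variable $\bar F_\infty(U)$ converges in law to the uniform distribution. P\'olya's theorem then gives a).

For c), note that $U$ is tight, so we may assume that it converges in law. By Lemma~\ref{lem:inv}, $U^{\mathcal N}$ has the same limit. The Carbery--Wright inequality \cite{CW} states that a polynomial $f$ of degree at most two in a normal vector satisfies $\PP(|f|\le t)\le Ct^{1/2}(\E f^2)^{-1/4}$, with an absolute constant $C$. Apply it to $U^{\mathcal N}-x$, whose variance is at least $2$. It shows that the limit of $U$ has no atoms. By Lemma~\ref{lem:laws}, the equation $\bar F_\infty(x)=\alpha$ has exactly one solution. Thus the limit law of $\bar F_\infty(U)$ has no atom at $\alpha$, and c) follows.

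Now let $\Delta\to\infty$. Then $U/\Delta\to1$ in probability. Since $\hat v_2\le\|y\|^2$ and $\E\|y\|^2\le12+4\Delta$, we have $\Var(U^*\mid X)=O_P(\Delta)$. By Chebyshev's inequality, $\ph$ and $\po$ tend to zero in probability. This proves b), c) and the final claim, for which $\delta\to0$ was not used.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:main}(a)]
Let $u_s$ be orthonormal eigenvectors of $A$, and draw $\mu=\Gamma\sum_s\pm\sqrt{\Delta\lambda_s}\,u_s$ with independent fair signs. Then $\mu^\top T\mu=\Delta$. The $\chi^2$ divergence of the resulting mixture from the model with $\mu=0$ equals $\prod_s\cosh(\Delta\lambda_s)-1\le e^{\Delta^2/2}-1$. It tends to zero with $\Delta$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $\delta_0=\inf\delta$, and let $i$ be a group that attains the maximum in $\delta$. Then $n_i\le1/\delta_0$ and $\theta_{ii}\ge4\delta_0^2$. Write $U^0=U_2+U_1+U_0$, where $U_k$ collects the terms of \eqref{eq:U} that contain $k$ errors from group $i$.

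The variable $U_2$ is centred with $\E U_2^2\ge8\delta_0^2$. It is an average of bilinear forms with variance at most $\delta_0^{-2}$. By Lemma~\ref{lem:tame}, the variables $U_2^2$ are uniformly integrable. Every weak limit of $U_2$ is therefore centred and nondegenerate, and there is a constant $c>0$ with $\PP(U_2\ge c)\ge c$ along the whole sequence. Let $\alpha<\alpha_0:=2^{-1/\delta_0}c/2$.

To define the second law $\PP'$, multiply each error in group $i$, independently with probability $1/2$, by a constant $L>1$. This is a contamination argument in the spirit of \cite{BSa}. The covariance is multiplied by $(1+L^2)/2$. The squared multiplier never exceeds twice its mean, so a) holds. With probability $2^{-n_i}$ no error is changed, whence $\PP\le2^{1/\delta_0}\PP'$. With the same probability all errors of the group are changed. Since $\E U_1^2,\E U_0^2\le4$, we get for large $L$
\[
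\PP'(U^0\ge L)\ge2^{-n_i}\,\PP(L^2U_2+LU_1+U_0\ge L)\ge\alpha_0 .
\]
So the second oracle accepts whenever $U\le L$. By Chebyshev's inequality, the first oracle rejects whenever $U\ge2/\sqrt\alpha$.

Choose the means such that $\Delta$ is a large constant, and then choose $L$ so large that $\PP(2/\sqrt\alpha\le U\le L)\ge1/2$. The two oracles now disagree with $\PP$-probability at least $1/2$. A test that agrees with the second oracle with $\PP'$-probability tending to one also does so under $\PP$, by domination. This proves b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We construct a prior on null models and a prior on alternatives, and compare the two mixtures. Let $E$ be the range of $P_d$, of dimension $a^5+1$. Let $Z,Z'$ be independent standard normal variables and $\kappa_0=\sqrt{7/3}$. Put
\[
(m,s)=(a^3,\,0)\ \text{ for the null prior},\qquad (m,s)=(a^4,\,\kappa_0|Z'|/a)\ \text{ for the alternative prior}.
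\]
Independently of $s$ and of each other, draw the following.
\begin{itemize}
\item A unit vector $e$ and $m$-dimensional subspaces $E_1,\dots,E_a$ of $E$, all mutually orthogonal, as a Haar rotation of a fixed configuration.
\item Independent numbers $r_1,\dots,r_a$, uniform on $[1,2]$. Note that $\E r_i^2=\kappa_0^2$.
\item A centred normal vector $z=(z_1,\dots,z_a)$ in $\{z\in E^a:\sum_iz_i=0\}$, with covariance $a^2$ times the identity on this subspace.
\end{itemize}
Let $\mu_i=\sqrt s\,e/a+z_i$, and let $\eps_{i1},\eps_{i2}$ be uniform on the sphere of radius $\sqrt{r_i}$ in $E_i$.

All projections of these errors have kurtosis at most $3$. Further, $\theta_{ii}=r_i^2/(4a^2m)$ and $\theta_{ir}=0$ for $i\ne r$. Hence $\delta\le a^{-1/2}$, $\sigma^2\le4/(am)$ and $\Delta=s/a$. Both priors are thus supported on $\mathcal K_a$. Under the alternative prior, $\Delta/\sigma\ge\kappa_0|Z'|\sqrt a/2$, which exceeds $a^{1/4}$ with probability tending to one.

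\medskip\noindent\emph{Reduction of the data.} The data are equivalent to
\[
Y_0=\sum_i(X_{i1}+X_{i2}),\qquad Y_i=X_{i1}-X_{i2}\ \ (i=1,\dots,a),\qquad C=\Big(\bar X_i-\frac1a\sum_r\bar X_r\Big)_i .
\]
The vector $z$ is independent of $Y=(Y_0,\dots,Y_a)$ and $C-z$, and $\|C-z\|\le\sqrt{2a}$. So the total variation distance between the laws of $(Y,C)$ and $(Y,z)$ is at most $\sqrt{2a}/a$. The law of $z$ is the same under both priors, and we may discard $C$.

The law of $Y$ is invariant under the orthogonal group of $E$. Its conditional law given its Gram matrix is therefore the same under both priors, and we may pass to the Gram matrix. Put $t_i=\eps_{i1}^\top\eps_{i2}$. The vectors $Y_0,\dots,Y_a$ are mutually orthogonal, with
\[
\|Y_i\|^2=2(r_i-t_i),\qquad \|Y_0\|^2=\sum_{i=1}^a\|Y_i\|^2+4\Big(s+\sum_it_i\Big).
\]
It remains to compare the two laws of
\[
O=\Big((r_i-t_i)_{i\le a},\ a s+a\sum_it_i\Big).
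\]

\medskip\noindent\emph{The two laws of $O$.} The variable $t_i/r_i$ is independent of $r_i$ and distributed as one coordinate of a uniform unit vector in $\R^m$. By \cite{DF}, $\sqrt m$ times such a coordinate is within $8/(m-4)$ of the standard normal law in total variation. So $(r_i,\sqrt m\,t_i)$ is within $O(1/m)$ of the law with density
\[
f(r,x)=\ind_{[1,2]}(r)\,\phi(x/r)/r,
\]
where $\phi$ is the standard normal density. The map $(r,x)\mapsto(r-x/\sqrt m,x)$ turns this density into $f(r+x/\sqrt m,x)$. As a function of $r$, the density $f$ has variation at most a constant times $(1+x^2)e^{-x^2/8}$. The $L^1$ distance between the two densities is therefore $O(m^{-1/2})$. Hence $(r_i-t_i,\sqrt m\,t_i)$ is within $O(m^{-1/2})$ of the law with density $f$.

These pairs are independent, and $a/\sqrt m\to0$ under both priors. Thus $O$ is within $o(1)$ in total variation of
\[
\Big((r_i)_{i\le a},\ as+a\Big(\sum_ir_i^2/m\Big)^{1/2}Z\Big).
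\]
Under the null prior, $as=0$ and the coefficient of $Z$ tends to $\kappa_0$ in probability. So $O$ is within $o(1)$ of $((r_i),\kappa_0Z)$. Under the alternative prior, that coefficient is at most $2a^{-1/2}$. By the $L^1$ continuity of translations, $O$ is then within $o(1)$ of $((r_i),\kappa_0|Z'|)$.

The second of these laws is at most twice the first. Hence the average of $\E\psi_a$ under the alternative prior is at most twice its average under the null prior, plus $o(1)$. This is at most $2\alpha+o(1)$. Since the alternative prior gives mass $1-o(1)$ to $\{\Delta\ge a^{1/4}\sigma\}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resid}]
Let the errors in group $i$ be centred Bernoulli$(\pi_i)$ variables, so that $\Sigma_i=\pi_i(1-\pi_i)$. Draw the $\Sigma_i$ independently from a prior, and choose $\pi_i$ among the roots of this equation with equal probabilities. Each of the six nonconstant Bernoulli triples then has probability $\E\Sigma_i/2$, and the two constant triples give zero residuals. The law of the residuals thus depends on the prior only through $\E\Sigma_i$.

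Take $\Sigma_i\equiv3/16$ as the first prior and the uniform distribution on $\{1/8,1/4\}$ as the second. Both have the same mean, but $\E\Sigma_i^2$ equals $9/256$ and $10/256$, respectively. By \eqref{eq:sigma}, $\sigma^2/a\to\E\Sigma_i^2/3$. Also $\delta\to0$ and $\lambda_1/\sigma\to0$. By Theorem~\ref{thm:limit} and Lemma~\ref{lem:laws}, the true law of $U/\sqrt a$ converges to different normal laws under the two priors. An estimator based on the residuals has the same distribution under both priors, so it cannot approach both limits.
\end{proof}

\end{document}
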